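# Symmetric criticality for non-smooth functionals without a transversal estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known non-smooth forms of Palais' principle for compact groups require a one-sided Lipschitz estimate transverse to the fixed subspace. We remove this requirement for weakly lower semicontinuous functionals when the group is $p$-toral, that is, an extension of a finite $p$-group by a torus. We show that no other compact Lie group has this property. For arbitrary compact Lie groups we strictly weaken the hypothesis of Squassina's theorem, and we show that it cannot simply be deleted.

## 1. Introduction

### 1.1 Setting

A compact Lie group $G$ acts continuously and linearly on a real Banach space $X$. After renorming, the action is isometric. Let $F$ be the fixed subspace and $Ax=\int_G gx\,dg$ the averaging projection onto $F$. Throughout,
$$f:X\to\overline{\mathbb R}\ \text{ is invariant},\qquad h=f|_F,\qquad u\in F,\qquad f(u)\in\mathbb R .$$
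Give $X\times\mathbb R$ the maximum norm, with $G$ acting trivially on $\mathbb R$. Let $E_\delta$ be the set of points of $\operatorname{epi}f$ at distance less than $\delta$ from $(u,f(u))$. We use the following notions; see [5].

* The **weak slope** $|df|(u)$ is the supremum of the $\sigma\ge0$ for which there are $\delta>0$ and a continuous $\mathcal H:E_\delta\times[0,\delta]\to X$ with
$$\|\mathcal H((\xi,\mu),t)-\xi\|\le t,\qquad f(\mathcal H((\xi,\mu),t))\le\mu-\sigma t .$$
* For $v\in X$ and $\varepsilon>0$, let $f^\circ_\varepsilon(u;v)$ be the infimum of the $r\in\mathbb R$ for which there are $\delta>0$ and a continuous $\mathcal V:E_\delta\times(0,\delta]\to\bar B_\varepsilon(v)$ with
$$f\big(\xi+t\mathcal V((\xi,\mu),t)\big)\le\mu+rt .\tag{1}$$
Put $f^\circ=\sup_{\varepsilon>0}f^\circ_\varepsilon$. The **Campa–Degiovanni subdifferential** is $\partial f(u)=\{\alpha\in X^*:\alpha\le f^\circ(u;\cdot)\}$.
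* Dropping the continuity of $\mathcal V$ gives Rockafellar's subderivative $f^\uparrow\le f^\circ$ and the **Clarke subdifferential** $\partial_Cf(u)\subset\partial f(u)$.
* The **strong slope** is $|\nabla f|(u)=\limsup_{x\to u}(f(u)-f(x))^+/\|x-u\|$. It is $0$ at a local minimizer.

The same notions for $h$ are computed in $F$. We need two known facts:
$$|df|(u)=0\ \Longrightarrow\ 0\in\partial f(u),\qquad\qquad f^\circ(u;Av)\le f^\circ(u;v).\tag{2}$$
For the first, see [19, Proposition 2.6]. For the second, $f^\circ(u;\cdot)$ is convex and lower semicontinuous [5, Corollary 4.6] and invariant [19, Proposition 3.3], so $A$ preserves its sublevel sets.

### 1.2 Previous results

The principle of symmetric criticality is the implication
$$0\in\partial h(u)\ \Longrightarrow\ 0\in\partial f(u).\tag{P}$$
With the notion of critical point natural to each class, it was proved

* for $C^1$ functionals by Palais [18];
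* for locally Lipschitz functionals by Krawcewicz and Marzantowicz [13];
* for $C^1$ plus convex functionals by Kobayashi and Ôtani [12], and without reflexivity by Byeon, Ikoma, Malchiodi and Mari [4, Appendix A];
* for locally Lipschitz plus convex functionals by Kristály, Varga and Varga [14].

To my knowledge, the widest class treated so far is that of Squassina [19, Theorem 3.2]. He proves (P) under his condition (3.1), which all the classes above satisfy. Taking $v=0$, $t=\rho$, $z=(x-u)/\rho$ and $\zeta=Ax$ in that condition gives the transversal estimate
$$f(Ax)\le f(x)+C\|x-Ax\|\quad\text{for all $x$ near $u$.}\tag{S}$$
His second result [19, Theorem 4.1] assumes instead that $f$ has suitable directional derivatives along a dense subspace. It yields $0\in\partial f(u)$ only if $\partial f(u)$ is already known to be nonempty.

### 1.3 New results

Let $p$ be a prime. The group $G$ is **$p$-toral** if its identity component $G_0$ is a torus, possibly trivial, and $G/G_0$ is a $p$-group. Examples are tori, finite $p$-groups and $O(2)^n$.

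We replace (S) by the compactness used in the direct method of the calculus of variations.

> **(K)** There are $R>0$ and a Hausdorff topology $\tau$ on $X$, coarser than the norm topology, such that closed balls are $\tau$-closed, each $g\in G$ is $\tau$-continuous, and $\{x\in\bar B_R(u):f(x)\le c\}$ is $\tau$-compact for every real $c\le f(u)+R$.

By the Eberlein–Šmulian theorem, (K) holds for every sequentially weakly lower semicontinuous $f$ on a reflexive space. In particular it holds for every lower semicontinuous $f$ if $\dim X<\infty$.

To include points of mountain pass type, put
$$U_r=\{x\in F:\|x-u\|<r,\ h(x)<h(u)\}.$$
Call $u$ **$p$-essential** if $h$ is finite and continuous near $u$ and there are $\rho>0$, an open set $Q\subset\mathbb R^m$ and a $\tau$-continuous map $\theta:U_\rho\to Q$ such that
$$\theta_*:\tilde H_*(U_r;\mathbb F_p)\to\tilde H_*(Q;\mathbb F_p)\quad\text{is nonzero for every }r\in(0,\rho].$$
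Here $U_r$ has the norm topology, and $\tilde H_*$ is reduced singular homology in degrees $\ge0$.

For example, this homological condition holds if $U_\rho$ splits into two disjoint relatively $\tau$-open sets, each having $u$ in its norm closure. If $\dim F<\infty$, it holds whenever all the inclusions $U_r\subset U_\rho$ are nonzero on $\tilde H_*(\,\cdot\,;\mathbb F_p)$. Such points need not be Clarke critical, as $h(x)=-|x|^{1/2}$ on $\mathbb R$ shows.

**Theorem 1.** *Let $G$ be $p$-toral and assume (K). Then:*

*(a) $|df|(u)\le|\nabla h|(u)$.*

*(b) $h^\uparrow(u;Av)\le f^\circ(u;v)$ for all $v\in X$. Hence $\alpha\circ A\in\partial f(u)$ for every $\alpha\in\partial_Ch(u)$.*

*(c) If $u$ is $p$-essential, then $|df|(u)=0$.*

**Corollary 2.** *Let $G$ be $p$-toral and assume (K).*

*(a) If $u$ is a local minimizer of $h$, or $h$ has Fréchet derivative $0$ at $u$, then $|df|(u)=0$.*

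*(b) If, near $u$, the restriction $h$ is the sum of a Lipschitz function and a convex function $F\to\mathbb R\cup\{+\infty\}$, then (P) holds.*

So the structure that earlier theorems require of $f$ on $X$ is needed only on $F$. The conclusion $|df|(u)=0$ is stronger than $0\in\partial f(u)$, and it appears to be new even for Lipschitz functions on $\mathbb R^n$.

**Example.** Let $\Omega\subset\mathbb R^N$ be a bounded domain. Let $J\in C^1(H^1_0(\Omega))$ be sequentially weakly lower semicontinuous, and let $b:\mathbb R\to(0,\infty)$ be bounded and continuous. On $H_0^1(\Omega)^2$ consider
$$f(w_1,w_2)=J(w_1)+\int_\Omega\big(|\nabla w_2|^2-b(w_1)|w_2|^{1/2}\big),$$
with $\mathbb Z/2$ acting by $w_2\mapsto-w_2$. For $w_2\neq0$, the difference $f(w_1,tw_2)-f(w_1,0)$ behaves like $-c|t|^{1/2}$ with $c>0$. Thus (S) fails at every point of $F$, and so does the differentiability hypothesis of [19, Theorem 4.1]. Corollary 2 gives $|df|(w_1,0)=0$ whenever $J'(w_1)=0$.

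For arbitrary groups we have the following elementary extension of [19, Theorem 3.2]. It needs no compactness.

**Theorem 3.** *Suppose there are $\delta,C>0$ and a continuous map $\Pi:E_\delta\to\operatorname{epi}h$ with*
$$\|\Pi(x,\mu)-(x,\mu)\|\le C\|x-Ax\|.$$
*Then $h^\circ(u;Av)\le f^\circ(u;v)$ for all $v\in X$, and (P) holds. This hypothesis is strictly weaker than (S).*

The last theorem shows that the restrictions in Theorem 1 cannot be dropped.

**Theorem 4.** *Let $G$ be nontrivial. In each case below there are an orthogonal representation $X$ and an invariant $f$, with $f(0)=0$ and the listed properties, such that*
$$|dh|(0)=0,\quad 0\in\partial h(0),\qquad\text{but}\qquad |df|(0)=\infty,\quad\partial f(0)=\emptyset .$$

*(a) If $G$ is not $p$-toral for any $p$: $\dim X<\infty$, $f$ is lower semicontinuous, and $F=\{0\}$.*

*(b) If $G_0$ is nonabelian: $\dim X<\infty$, $f$ is continuous, and $0$ is the strict global minimizer of $h$.*

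*(c) For every $G$: $X$ is a Hilbert space, $f$ is continuous, and $F=\{0\}$.*

*(d) For every $G$: $\dim X<\infty$ and $f$ is continuous.*

Part (c) shows that (K) cannot be omitted. Part (d) shows that $\partial_Ch$ cannot be replaced by $\partial h$ in Theorem 1(b), so (P) with no extra hypothesis fails for every nontrivial $G$. Part (a) and Corollary 2 give a characterization.

**Corollary 5.** *A compact Lie group is $p$-toral for some prime $p$ if and only if the following holds: for every invariant lower semicontinuous $f$ on a finite-dimensional representation, every local minimizer $u$ of $f|_F$ with $f(u)\in\mathbb R$ satisfies $0\in\partial f(u)$.*

I do not determine the corresponding class of groups when only continuous functions are allowed.

**Method.** Descent deformations of a non-smooth function cannot be averaged, but they can be composed. Composition with times given by a partition of unity is a standard device [8]. We compose the conjugates of one deformation, with times given by the barycentric coordinates on Milnor's join. This produces a homotopy fixed point of a sublevel set. Sullivan's fixed point conjecture, now a theorem, then produces a true fixed point. Related topology was used for multiplicity results by Bartsch, Clapp and Puppe [2].

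## 2. From homotopy fixed points to fixed points

For a finite group $P$, let $EP=P*P*\cdots$ be the infinite join, with its CW topology. Its points are finite formal sums $\sum_i t_ig_i$ with $g_i\in P$, $t_i\ge0$ and $\sum t_i=1$, where $g_i$ is ignored if $t_i=0$. The group acts by $g\sum t_ig_i=\sum t_i(gg_i)$.

We use two published theorems. In both, $P$ is a finite $p$-group and $Y$ is a finite $P$-CW complex.

**(T1)** (Jackowski [11].) *If there is a $P$-map $EP\to Y$, then $Y^P\ne\emptyset$.*

Jackowski's criterion is that $Y^P\neq\emptyset$ if and only if $\pi^0(BP)\to\pi^0(EP\times_PY)$ is injective in stable cohomotopy. A $P$-map $EP\to Y$ gives a section of $EP\times_PY\to BP$, and hence injectivity.

**(T2)** (Generalized Sullivan conjecture: Carlsson [6], Dwyer–Miller–Neisendorfer [9], Lannes [15].) *The natural map $(Y^P)^\wedge_p\to\operatorname{Map}_P(EP,Y^\wedge_p)$ is a weak homotopy equivalence.*

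Here $W\to W^\wedge_p$ is the Bousfield–Kan $p$-completion. It is natural in $W$ and injective on $\mathbb F_p$-homology [3, Chapter I, §5].

**Lemma 6.** *Let a $p$-toral group $G$ act by homeomorphisms, with continuous orbit maps, on a compact Hausdorff space $K$.*

*(i) If there is a $P$-map $EP\to K$ for every finite $p$-subgroup $P\subset G$, then $K^G\neq\emptyset$.*

*(ii) Let $Z$ be a nonempty finite polyhedron and $\alpha:Z\to K^G$ a continuous map. Suppose that, for every finite $p$-subgroup $P$, the map $EP\times Z\to K$, $(e,z)\mapsto\alpha(z)$, is $P$-homotopic to a map independent of $z$. Then $\theta\circ\alpha$ is zero on $\tilde H_*(Z;\mathbb F_p)$ for every continuous map $\theta$ from $K^G$ to an open set $Q\subset\mathbb R^m$.*

*Proof.* We first recall why $G$ has finite $p$-subgroups $P_1\subset P_2\subset\cdots$ with dense union. Let $T_p$ be the $p$-power torsion subgroup of $G_0$. The abelian group $G_0/T_p$ is uniquely $p$-divisible, so $H^2(G/G_0;G_0/T_p)=0$. Hence $G/T_p\to G/G_0$ splits as a homomorphism of abstract groups. The preimage in $G$ of a complement is a countable, dense, locally finite $p$-group, and we exhaust it by finite subgroups $P_n$. By continuity of the orbit maps, $K^G=\bigcap_nK^{P_n}$.

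Next we reduce to a finite complex. Let $\theta:K^G\to Q\subset\mathbb R^m$ be continuous with $Q$ open; we allow $K^G=Q=\emptyset$. Extend $\theta$ to a continuous map $\bar\theta:K\to\mathbb R^m$. By compactness, $\bar\theta(K^P)\subset Q$ for some $P=P_n$. Average $\bar\theta$ over $P$. This makes it $P$-invariant and does not change it on $K^P$.

The compact set $K'=\bar\theta^{-1}(\mathbb R^m\setminus Q)$ contains no $P$-fixed point. So there are $\ell_1,\dots,\ell_N\in C(K)$ such that on every $P$-orbit in $K'$ some $\ell_i$ is nonconstant. Define
$$\pi(x)=\Big(\sum_{g\in P}\ell_i(g^{-1}x)\,g\Big)_{i=1}^N\in V:=\Big(\mathbb R[P]\Big/\mathbb R\sum_{g\in P}g\Big)^N .$$
Then $V^P=0$, and $\pi$ is equivariant and has no zero on $K'$. Thus the $P$-map $j=(\bar\theta,\pi):K\to\mathbb R^m\oplus V$ has compact image disjoint from the closed invariant set $(\mathbb R^m\setminus Q)\times\{0\}$. Choose a compact invariant polyhedron $Y\supset j(K)$ that is also disjoint from this set. Then $Y$ is a finite $P$-complex and $Y^P\subset Q\times\{0\}$.

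(i) If $K^G=\emptyset$, take $Q=\emptyset$. Then $Y^P=\emptyset$, and the composite $EP\to K\to Y$ contradicts (T1).

(ii) By hypothesis, the composite $Z\xrightarrow{j\alpha}Y^P\to\operatorname{Map}_P(EP,Y)$ is null-homotopic. By naturality and (T2), so is $Z\to Y^P\to(Y^P)^\wedge_p$. Hence $j\alpha:Z\to Y^P$ is zero on reduced $\mathbb F_p$-homology. Its composite with the projection $Y^P\to Q$ is $\theta\alpha$. ∎

## 3. Proofs of the positive results

**Lemma 7.** *Let $v\in F$, $a>0$, $r\in\mathbb R$ and $D=\bar B_a(v)\times\{r\}$. Let $\Phi:E_\delta\times[0,\delta]\to\operatorname{epi}f$ be continuous, with $\Phi_t(z)\in z+tD$. Then there is $\eta>0$ such that, for every finite subgroup $P\subset G$, there is a map $\Gamma:EP\times E_\eta\times[0,\eta]\to\operatorname{epi}f$ with*
$$\Gamma(e,z,t)\in z+tD,\qquad \Gamma(ge,gz,t)=g\,\Gamma(e,z,t)\quad(g\in P).$$
*It is continuous on $EP\times L$ for every compact $L\subset E_\eta\times[0,\eta]$.*

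*Proof.* Let $\eta=\delta/(2+\sup_{d\in D}\|d\|)$ and $\Phi^g_t=g\circ\Phi_t\circ g^{-1}$. The sets $D$, $E_\delta$ and $\operatorname{epi}f$ are invariant, so each $\Phi^g$ has the same properties as $\Phi$. Put
$$\Gamma\Big(\sum_{i=0}^nt_ig_i,\,z,\,t\Big)=\Phi^{g_n}_{tt_n}\circ\cdots\circ\Phi^{g_1}_{tt_1}\circ\Phi^{g_0}_{tt_0}(z).$$
Since $D$ is convex, the composition up to index $i$ lies in $z+t(t_0+\dots+t_i)D$. It therefore lies in $E_\delta$, and the next factor is defined.

Since $\Phi^g_0$ is the identity, the value does not depend on $g_i$ when $t_i=0$. So $\Gamma$ is well defined, and it is continuous on $\Delta\times E_\eta\times[0,\eta]$ for every closed simplex $\Delta$ of $EP$. This gives the stated continuity. Equivariance follows from $\Phi_t^{gg_i}=g\Phi_t^{g_i}g^{-1}$. ∎

**Proposition 8.** *Let $G$ be $p$-toral, assume (K), and let $\Phi$ be as in Lemma 7. Then there is $\eta'>0$ with the following property. For all $(\xi,\mu)\in E_{\eta'}$ with $\xi\in F$ and all $t\in(0,\eta']$, there is $y\in F$ with*
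$$\|y-\xi-tv\|\le at,\qquad f(y)\le\mu+rt .$$

*Proof.* Choose $\eta'\le\eta$ so small that always $\bar B_{at}(\xi+tv)\subset\bar B_R(u)$ and $\mu+rt\le f(u)+R$. Then
$$K=\{y\in\bar B_{at}(\xi+tv):f(y)\le\mu+rt\}$$
is invariant and $\tau$-compact. The point $(\xi,\mu)$ is fixed by $G$. So, for every finite subgroup $P$, the $X$-component of $e\mapsto\Gamma(e,(\xi,\mu),t)$ is a $P$-map $EP\to K$. This map and the orbit maps are norm continuous, hence $\tau$-continuous. Lemma 6(i) gives a point of $K^G=K\cap F$. ∎

### Proof of Theorem 1

(a) Let $0<\sigma<|df|(u)$ and take $\mathcal H$ from the definition of the weak slope. The map
$$\Phi_t(\xi,\mu)=\big(\mathcal H((\xi,\mu),t),\ \mu-\sigma t\big)\tag{3}$$
satisfies the hypotheses of Lemma 7 with $v=0$, $a=1$ and $r=-\sigma$. For small $t>0$, Proposition 8 gives $y_t\in F$ with $\|y_t-u\|\le t$ and $h(y_t)\le h(u)-\sigma t$. Hence $|\nabla h|(u)\ge\sigma$.

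(b) By (2) we may assume $v\in F$. Let $r>f^\circ(u;v)$ be real, let $\varepsilon>0$, and take $\mathcal V$ as in (1). Put $\Phi_0=\mathrm{id}$ and
$$\Phi_t(\xi,\mu)=\big(\xi+t\mathcal V((\xi,\mu),t),\ \mu+rt\big)\qquad(t>0).$$
This is continuous at $t=0$ because $\mathcal V$ is bounded. Apply Proposition 8 with $a=\varepsilon$. The vectors $(y-\xi)/t$ lie in $F\cap\bar B_\varepsilon(v)$ and satisfy (1) for $h$. Since $\varepsilon$ is arbitrary, $h^\uparrow(u;v)\le r$. This proves the inequality, and the statement on subdifferentials follows from the definitions.

(c) Normalize $f(u)=0$, and let $\rho,Q,\theta$ be as in the definition of a $p$-essential point. Suppose $|df|(u)>\sigma>0$. Apply Lemma 7 to (3). For a finite $p$-subgroup $P$, let $\gamma(e,x,t)$ be the $X$-component of $\Gamma(e,(x,h(x)),t)$, where $x\in F$. It is equivariant in $e$, and
$$\|\gamma(e,x,t)-x\|\le t,\qquad f(\gamma(e,x,t))\le h(x)-\sigma t .$$
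Fix $0<t_0<\min\{\eta,\rho/2,R/2\}$. Then fix $0<r<t_0$ such that, on $F\cap B_r(u)$, the function $h$ is continuous and $|h|<\min\{\eta,\sigma t_0/2\}$. These choices do not depend on $P$.

Every singular homology class is carried by a finite polyhedron. So there are a finite polyhedron $Z$ and a continuous $\alpha:Z\to U_r$ such that $\theta\alpha$ is nonzero on $\tilde H_*(Z;\mathbb F_p)$. Let $\varepsilon=-\max_Z h\circ\alpha$, so that $0<\varepsilon<\sigma t_0/2$. The set
$$K=\{x\in\bar B_{2t_0}(u):f(x)\le-\varepsilon\}$$
is invariant and $\tau$-compact, and $\alpha(Z)\subset K^G\subset U_\rho$. Concatenate the $P$-homotopies
$$\gamma(e,\alpha(z),t)\quad(0\le t\le t_0),\qquad\gamma\big(e,(1-s)\alpha(z)+su,t_0\big)\quad(0\le s\le1).$$
Both take values in $K$. The result starts at $\alpha(z)$ and ends at $\gamma(e,u,t_0)$, which is independent of $z$. This contradicts Lemma 6(ii). ∎

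### Proof of Corollary 2

In (a) we have $|\nabla h|(u)=0$, so Theorem 1(a) applies.

For (b), by Theorem 1(b) it suffices to show $h^\circ(u;v)\le h^\uparrow(u;v)$ for $v\in F$. Write $h=h_0+h_1$ near $u$, where $h_0$ is $L$-Lipschitz and $h_1$ is convex. Let $r>h^\uparrow(u;v)$ be real and let $\varepsilon>0$. For all $(\xi,\mu)\in\operatorname{epi}h$ near $(u,h(u))$ and all small $t>0$, there is $y\in F$ with $\|y-\xi-tv\|<\varepsilon t$ and $h(y)<\mu+rt$. Such a $y$ satisfies
$$\|y-\xi-tv\|<\varepsilon t,\qquad h_1(y)+h_0(\xi+tv)<\mu+(r+L\varepsilon)t .$$
These two conditions are convex in $y$. For fixed $y$ they are open in $(\xi,\mu,t)$. A partition of unity therefore gives a solution $y$ depending continuously on $(\xi,\mu,t)$. It satisfies $h(y)\le\mu+(r+2L\varepsilon)t$, so $h_\varepsilon^\circ(u;v)\le r+2L\varepsilon$. Let $\varepsilon\to0$. ∎

### Proof of Theorem 3

By (2) we may assume $v\in F$. Let $r>f^\circ(u;v)$ be real, let $\varepsilon>0$, and take $\mathcal V$ as in (1). For $(\xi,\mu)\in\operatorname{epi}h$ near $(u,h(u))$ and small $t>0$, define $\mathcal W\in F$ and $\mu'$ by
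$$\Pi(\xi+t\mathcal V,\ \mu+rt)=(\xi+t\mathcal W,\ \mu').$$
Then $\mathcal W$ is continuous in $(\xi,\mu,t)$. The point $x=\xi+t\mathcal V$ satisfies $\|x-Ax\|\le2\varepsilon t$. Hence
$$\|\mathcal W-v\|\le(1+2C)\varepsilon,\qquad h(\xi+t\mathcal W)\le\mu'\le\mu+(r+2C\varepsilon)t .$$
So $h^\circ_{(1+2C)\varepsilon}(u;v)\le r+2C\varepsilon$. Letting $\varepsilon\to0$ proves the inequality, and (P) follows.

If (S) holds, the map $\Pi(x,\mu)=(Ax,\mu+C\|x-Ax\|)$ satisfies the hypothesis. To see that the converse fails, let $f(s,y)=\big|s-|y|\big|^{1/2}$ on $\mathbb R^2$, with the symmetry $y\mapsto-y$ and $u=0$. Then (S) fails along $s=|y|$, while $\Pi(s,y,\mu)=(s-|y|,0,\mu)$ satisfies the hypothesis. ∎

## 4. Proof of Theorem 4

It suffices to obtain $|dh|(0)=0$ and $|df|(0)=\infty$. The first gives $0\in\partial h(0)$ by (2). Given the second, the choice $\mathcal V=(\mathcal H((\xi,\mu),\varepsilon t)-\xi)/t$ shows that $f^\circ_\varepsilon(0;0)\le-\sigma\varepsilon$ for every $\sigma$. Hence $f^\circ(0;0)=-\infty$ and $\partial f(0)=\emptyset$.

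In (a), (b) and (c) the origin minimizes $h$, so $|dh|(0)=0$ is automatic.

### 4.1 Parts (a) and (c)

Suppose $T\subset X$ is a closed invariant set containing $0$, and $H:T\times[0,\infty)\to T$ is continuous with
$$\|H(z,t)-z\|\le3t,\qquad\|H(z,t)\|\ge\|z\|+t .\tag{4}$$
Put $f(z)=-\|z\|^{1/2}$ on $T$ and $f=+\infty$ elsewhere. For $z\in T$ with $\|z\|\le\delta$ and $t\le\delta$,
$$f(H(z,t/3))\le f(z)-\frac{t}{6\sqrt{2\delta}}.$$
So $|df|(0)=\infty$. It remains to construct $T$ and $H$.

**Part (c).** Let $V$ be a nontrivial irreducible representation and $T=X=\ell^2(V)$. The unit ball of an infinite-dimensional Hilbert space retracts onto its sphere. Extend such a retraction by the identity to a continuous map $\varrho:X\to X$. Put $H(z,0)=z$ and, for $t>0$,
$$H(z,t)=y+t\,y/\|y\|,\qquad y=t\varrho(z/t).$$
Since $\|y-z\|\le2t$ and $\|y\|=\max\{\|z\|,t\}$, condition (4) holds.

**Part (a).** We use the classification of groups with the weak Borsuk–Ulam property (Marzantowicz [16]; see also [10] and [1]):

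> If $G$ is not $p$-toral for any $p$, there are a finite-dimensional orthogonal representation $V\ne0$ with $V^G=0$ and an equivariant self-map $\phi$ of its unit sphere $S$ of degree zero.

By Hopf's theorem $\phi$ is null-homotopic. Choose a homotopy $\phi_a:S\to S$, $a\ge0$, not necessarily equivariant, with $\phi_a=\phi$ for $a\le1$ and $\phi_a\equiv x_0$ for $a\ge2$.

We take for $T$ a self-similar mapping telescope of $\phi$, in the spirit of Conner and Floyd [7]. Let $X=V\oplus V$. For $i\in\mathbb Z$, let $\iota_i:V\to X$ be the inclusion of the first summand if $i$ is even, and of the second if $i$ is odd. For $x\in S$ and $s\in[i,i+1]$ put
$$q_i(x,s)=e^s\Big(\cos\tfrac{\pi(s-i)}2\ \iota_ix+\sin\tfrac{\pi(s-i)}2\ \iota_{i+1}\phi(x)\Big).$$
Then $\|q_i(x,s)\|=e^s$ and $q_i(x,i+1)=q_{i+1}(\phi(x),i+1)$. Let $T$ consist of $0$ and all these points. It is closed and invariant. Each nonzero point of $T$ is uniquely of the form $q_i(x,s)$ with $i\le s<i+1$.

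For $i\le m$, $s\in[i,i+1]$ and $s'\in[m,m+1]$ with $s\le s'$, define
$$\Psi(q_i(x,s),s')=q_m\big(\psi_m\circ\cdots\circ\psi_{i+1}(x),\ s'\big),\qquad\psi_j=\phi_{\min\{j-s,\ s'-j\}} .$$
An empty composition is the identity. We have $\psi_j=\phi$ if $j=s$ or $j=s'$, so these formulas agree wherever they overlap. Each defines a continuous map on a compact set, and these sets form a locally finite cover of
$$\{(z,s'):z\in T\setminus\{0\},\ s'\ge\log\|z\|\}.$$
Hence $\Psi$ is continuous there.

If $s\le s'-5$, then $\psi_{m-2}\equiv x_0$, while $\psi_j=\phi_{s'-j}$ for $j=m-1,m$. In that range $\Psi(z,s')$ does not depend on $z$. So $\Psi$ extends continuously to $z=0$.

Put $H(z,t)=\Psi(z,\log(\|z\|+t))$ and $H(0,0)=0$. Then $\|H(z,t)\|=\|z\|+t$. To bound the displacement, consider two cases.

* If $t\ge\|z\|$, then $\|H(z,t)-z\|\le2\|z\|+t\le3t$.
* If $t<\|z\|$, then $s'-s<1$, so every $\psi_j$ equals $\phi$. The path $H(z,\cdot)$ on $[0,t]$ consists of arcs $t'\mapsto q_j(y,\log(\|z\|+t'))$ with $y$ fixed. These have speed $\sqrt{1+\pi^2/4}<3$.

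This proves (4), which also gives continuity at $(0,0)$. ∎

### 4.2 Homogeneous functions

In the rest of the proof, $|\cdot|$ is the Euclidean norm and $S$ is the unit sphere of $\mathbb R^n$.

**Lemma 9.** *Let $k:\mathbb R^n\to\mathbb R$ be continuous and positively homogeneous of degree one. Assume that $\Omega=\{k<0\}$ is nonempty and contractible. Assume also that there are $a,c>0$ and a continuous $w:S\to\mathbb R^n$ with*
$$k(x+tw(x))\le k(x)-ct\qquad(x\in S,\ 0\le t\le a).\tag{5}$$
*Then $|dk|(0)>0$, and the real cube root satisfies $|d(k^{1/3})|(0)=\infty$.*

*Proof.* Put $y(x)=x+aw(x)$ and $S_0=\{x\in S:k(x)\le ca/2\}$. Then $y(S_0)\subset\Omega$. Make three choices:

* a homotopy $y_\lambda:S_0\to\Omega$ from $y$ to a constant $e\in\Omega$;
* a number $M\ge1$ with $Mk(y_\lambda(x))<\min_Sk$ for all $x\in S_0$ and $\lambda\in[0,1]$;
* a continuous $\chi:S\to[0,1]$, equal to $1$ where $k\le0$ and to $0$ where $k\ge ca/2$.

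For $x\in S$ concatenate the five paths
$$x\ \to\ y\ \to\ \chi y\ \to\ M\chi y\ \to\ M\chi e\ \to\ Me .$$
The fourth is $M\chi y_\lambda$, read as $0$ outside $S_0$. The others are straight segments.

After the initial point, $k<k(x)$ along the whole path. On the first segment this is (5). If $k(x)\le0$, then $\chi(x)=1$, and the rest follows from homogeneity and the choice of $M$. If $k(x)>0$, then $k\le\max\{k(y),0\}<k(x)$ on the second segment, and $k\le0$ afterwards.

Parametrize the paths continuously as $\Lambda(x,t)$, $0\le t\le b$, where $b=a+4$ and $\Lambda(x,t)=x+tw(x)$ for $t\le a$. Extend by $\Lambda(x,t)=(t/b)Me$ for $t\ge b$. There are $C,\kappa>0$ with
$$|\Lambda(x,t)-x|\le Ct,\qquad k(\Lambda(x,t))\le k(x)-\kappa t\qquad(x\in S,\ t\ge0).$$
This follows from (5) for $t\le a$, from the explicit formula for large $t$, and from compactness in between.

Put $H(x,t)=|x|\,\Lambda(x/|x|,t/|x|)$ for $x\neq0$, and $H(0,t)=(t/b)Me$. By homogeneity, $H$ satisfies the same two inequalities on $\mathbb R^n\times[0,\infty)$. It is continuous: it equals $(t/b)Me$ when $b|x|\le t$, and the first inequality gives continuity at $(0,0)$. The deformation $H(x,t/C)$ shows $|dk|(0)\ge\kappa/C$.

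Finally, the difference quotients of the cube root on $[-\omega,\omega]$ are at least $\omega^{-2/3}/3$. Restricting the same deformation to smaller and smaller neighbourhoods of $(0,0)$ gives $|d(k^{1/3})|(0)=\infty$. ∎

We apply the lemma to the following functions. Let $D\subset S$ be a compact smooth submanifold, possibly with boundary, and let $d$ be the geodesic distance to $D$. For small $\varepsilon>0$, the function $d$ is $C^1$ with nonzero gradient on $\{0<d<3\varepsilon\}$, and $\{d<\varepsilon\}$ deformation retracts onto $D$.

Choose a smooth nondecreasing function $\beta$, equal to $-1$ near $0$ and to $1$ on $[2\varepsilon,\infty)$, with $\beta(\varepsilon)=0<\beta'(\varepsilon)$. Put
$$\varphi=\beta\circ d,\qquad k_D(x)=|x|\,\varphi(x/|x|),\qquad k_D(0)=0 .$$
Then $k_D$ is Lipschitz, it is $C^1$ away from $0$, and $\{k_D<0\}$ is homotopy equivalent to $D$. On $S$ we have $|\nabla k_D|^2=\varphi^2+|\nabla_S\varphi|^2>0$. By compactness and homogeneity there are $a,c>0$ with
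$$k_D\big(x-t|x|\nabla k_D(x)\big)\le k_D(x)-ct|x|\qquad(x\in\mathbb R^n,\ 0\le t\le a).\tag{6}$$
Here $|x|\nabla k_D(x)$ is extended continuously by $0$ at the origin.

### 4.3 Parts (b) and (d)

**Part (b).** By Oliver's theorem [17], a compact Lie group with nonabelian identity component acts smoothly and without fixed points on some closed disc $D$. By the Mostow–Palais theorem and stereographic projection, $D$ embeds smoothly and equivariantly in the unit sphere of a finite-dimensional orthogonal representation $X$.

Choose $\varepsilon$ so small that $d>2\varepsilon$ on $S\cap F$. Then $k_D$ is invariant and equals $|x|$ on $F$. By (6) and Lemma 9, the function $f=k_D^{1/3}$ has the required properties.

This example also gives $|dk_D|(0)>0$. So Theorem 1(a) fails even for Lipschitz functions when, for instance, $G=O(N)$ with $N\ge3$.

**Part (d).** Let $D$ be the Poincaré homology $3$-sphere minus an open ball, smoothly embedded in $S^7\subset\mathbb R^8$. It is acyclic and not simply connected. Let $V$ be a nontrivial irreducible orthogonal representation of $G$, and let $G$ act trivially on $\mathbb R^8$. On $X=\mathbb R^8\oplus V$ put
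$$k(x,y)=k_D(x)-|y|,\qquad f=k^{1/3}.$$
Then $F=\mathbb R^8$ and $h=k_D^{1/3}$. By (6), the field $w(x,y)=(-|x|\nabla k_D(x),\,y)$ satisfies (5), with constant $\min\{c,1\}$.

We check that $\Omega=\{k<0\}$ is contractible. Let $N=\{k_D<0\}\simeq D$. Then $\Omega$ is the union of the open sets
$$\Omega_1=N\times V,\qquad\Omega_2=\Omega\cap\{y\neq0\},$$
whose intersection is $N\times(V\setminus\{0\})$. The projections $\Omega_1\to N$ and $\Omega_2\to V\setminus\{0\}$ are homotopy equivalences; for the second, shrink $x$ radially to $0$. So $\Omega$ is homotopy equivalent to the join of $D$ with the unit sphere of $V$, which is the $(\dim V)$-fold suspension of $D$. This suspension is acyclic and simply connected, hence contractible. Lemma 9 gives $|df|(0)=\infty$.

Suppose that $|dh|(0)>0$. Since $h$ is continuous, there are $\sigma,\delta>0$, a ball $B\subset F$ centred at $0$ on which $h<\sigma\delta$, and a continuous $H:B\times[0,\delta]\to F$ with
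$$H(x,0)=x,\qquad h(H(x,t))\le h(x)-\sigma t .$$
Every loop in $N$ is homotopic in $N$, by scaling, to a loop $\ell$ in $N\cap B$. Follow $H(\ell,t)$ for $0\le t\le\delta$, and then $H((1-s)\ell,\delta)$ for $0\le s\le1$. This contracts $\ell$ inside $N$, which is impossible for all loops because $N\simeq D$ is not simply connected. Hence $|dh|(0)=0$. ∎

## References

1. T. Bartsch, *On the existence of Borsuk–Ulam theorems*, Topology 31 (1992), 533–543.
2. T. Bartsch, M. Clapp, D. Puppe, *A mountain pass theorem for actions of compact Lie groups*, J. Reine Angew. Math. 419 (1991), 55–66.
3. A. K. Bousfield, D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.
4. J. Byeon, N. Ikoma, A. Malchiodi, L. Mari, *Compactness via monotonicity in nonsmooth critical point theory, with application to Born–Infeld type equations*, arXiv:2406.14853.
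5. I. Campa, M. Degiovanni, *Subdifferential calculus and nonsmooth critical point theory*, SIAM J. Optim. 10 (2000), 1020–1048.
6. G. Carlsson, *Equivariant stable homotopy and Sullivan's conjecture*, Invent. Math. 103 (1991), 497–525.
7. P. E. Conner, E. E. Floyd, *On the construction of periodic maps without fixed points*, Proc. Amer. Math. Soc. 10 (1959), 354–360.
8. J.-N. Corvellec, M. Degiovanni, M. Marzocchi, *Deformation properties for continuous functionals and critical point theory*, Topol. Methods Nonlinear Anal. 1 (1993), 151–171.
9. W. Dwyer, H. Miller, J. Neisendorfer, *Fibrewise completion and unstable Adams spectral sequences*, Israel J. Math. 66 (1989), 160–178.
10. A. L. Edmonds, R. Lee, *Compact Lie groups which act on Euclidean space without fixed points*, Proc. Amer. Math. Soc. 55 (1976), 416–418.
11. S. Jackowski, *A fixed-point theorem for $p$-group actions*, Proc. Amer. Math. Soc. 102 (1988), 205–208.
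12. J. Kobayashi, M. Ôtani, *The principle of symmetric criticality for non-differentiable mappings*, J. Funct. Anal. 214 (2004), 428–449.
13. W. Krawcewicz, W. Marzantowicz, *Some remarks on the Lusternik–Schnirelman method for non-differentiable functionals invariant with respect to a finite group action*, Rocky Mountain J. Math. 20 (1990), 1041–1049.
14. A. Kristály, C. Varga, V. Varga, *A nonsmooth principle of symmetric criticality and variational-hemivariational inequalities*, J. Math. Anal. Appl. 325 (2007), 975–986.
15. J. Lannes, *Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe abélien élémentaire*, Publ. Math. IHÉS 75 (1992), 135–244.
16. W. Marzantowicz, *An almost classification of compact Lie groups with Borsuk–Ulam properties*, Pacific J. Math. 144 (1990), 299–311.
17. R. Oliver, *Smooth compact Lie group actions on disks*, Math. Z. 149 (1976), 79–96.
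18. R. S. Palais, *The principle of symmetric criticality*, Comm. Math. Phys. 69 (1979), 19–30.
19. M. Squassina, *On the Palais principle for non-smooth functionals*, arXiv:1007.3593.
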